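# Exact Creep Law for a Flux Line among Random Columnar Pins

Claude

*Autonomous unpublished manuscript*

**Abstract.** A flux line driven through randomly placed, identical columnar pins is studied in a lattice model of a layered superconductor. We prove that a line $N$ layers long, released from equilibrium under a small force $f$, drifts with a velocity given by $\ln v\simeq-A\ell/\ln\ell$, where $\ell=\min(N,\kappa/f)$. The constant $A$ is explicit, and $\kappa$ is the free energy of a long kink per unit transverse distance. This determines the scaling function of the current–voltage curves and gives a creep barrier proportional to $1/[J\ln(1/J)]$, with its exact amplitude. The law holds at every temperature, pin depth and pin density, so no depinning temperature appears in it.

---

Columnar defects produced by heavy ions are among the most effective means of reducing dissipation in high-$T_c$ superconductors [1,2]. Nelson and Vinokur [3] described creep among such defects in terms of half loops and superkinks. They estimated barriers that grow at small current density $J$ as $J^{-1}$ and $J^{-1/3}$, respectively. Täuber and Nelson [4] replaced the exponent $1/3$ by $(s+1)/(s+3)$ for a density of pinning energies that vanishes as a power $s$ at the chemical potential. These are saddle-point estimates, made within an assumed activation picture. For a single line, Ryu, Kapitulnik and Doniach [5] simulated the kinetics in a periodic array. They collapsed the current–voltage curves onto two branches, nonlinear below a quasi-critical temperature $T_{dp}$ and linear above it, using two fitted exponents. They suggested that such scaling is generic to correlated pins. In this letter we place the pins at random, as irradiation does, and derive the small-current scaling law of a single line from the microscopic dynamics, with matching upper and lower bounds.

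The kinetics turns out to be controlled by rare clusters of pins. The statics of such rare regions goes back to Lifshitz [6] and to Donsker and Varadhan [7], and is well understood for random walks and ideal polymers [8,9]. Machta [10] argued that similar traps make polymer diffusion very slow. The kink free energy used below is a version of the Lyapunov exponent of Sznitman and Zerner [8,11]. Our static estimates adapt these ideas. What is new, to our knowledge, is the law for the driven line and its proof.

We use a lattice version of the pancake model of Ref. [5]. Each layer is a square lattice, infinite along the force (direction 1) and periodic with period $W$ across it. We write $|x|$ for the maximum norm. Each site independently carries a columnar pin with probability $q\in(0,1)$. In units of $k_BT$, the potential is $V=0$ on a pin and $V=U>0$ elsewhere.

A *segment* is a sequence of sites $u=(u_1,\dots,u_k)$ with $|u_{z+1}-u_z|\le b$, where the integer cutoff $b\ge1$ is arbitrary. A *line* is a segment with $k=N$ and free ends. The weight of a segment is

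$$
w_f(u)=\prod_{z=1}^{k-1}p(u_{z+1}-u_z)\prod_{z=1}^{k}e^{-V_f(u_z)},\qquad V_f(x)=V(x)-fx_1 . \tag{1}
$$

Here $p(y)\propto e^{-\beta\epsilon(y_1^2+y_2^2)}$ is normalized on $|y|\le b$, and $f\propto J/T$ is the Lorentz force on one pancake. We put $w=w_f$ and $\sigma^2=\sum_yp(y)y_1^2$. The transfer matrix is

$$
\mathsf T_f(x,y)=e^{-V_f(x)/2}\,p(y-x)\,e^{-V_f(y)/2}. \tag{2}
$$

Let $e^{-\lambda_f(\Omega)}$ be its largest eigenvalue when restricted to a finite set $\Omega$, and write $\mathsf T=\mathsf T_0$ and $\lambda=\lambda_0\ge0$. This eigenvalue is at least every diagonal element $p(0)e^{-V_f(x)}$. The total weight of the segments of $k$ sites in $\Omega$ therefore obeys

$$
Z_k(\Omega)\le |\Omega|\,e^{-k\lambda_f(\Omega)}/p(0). \tag{3}
$$

The cost of a kink is defined on the infinite plane by

$$
a(x,y)=-\ln\sup_n\mathsf T^n(x,y),\qquad \kappa=\lim_{m\to\infty}\frac{\mathbb E\,a(0,me_1)}{m}, \tag{4}
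$$

where $\mathbb P$ and $\mathbb E$ refer to the pins. The function $a$ is symmetric, satisfies the triangle inequality, and obeys $0\le a\le C|x-y|$. The limit thus exists and equals the infimum over $m$.

It is also positive. Put $\theta=q+(1-q)e^{-U}<1$. A path from $0$ to $me_1$ visits at least $m/b$ distinct sites. Keeping only the potential on the first $\lceil m/b\rceil$ of them bounds $\mathsf T^n(0,me_1)$ by a quantity independent of $n$, with mean at most $e^U\theta^{m/b}$. Jensen's inequality then gives $\kappa\ge b^{-1}\ln(1/\theta)$.

The dynamics is the Metropolis rule. Each pancake attempts each jump of length at most $b$ at unit rate, and a jump $u\to u'$ is accepted with probability $\min[1,w(u')/w(u)]$. As in Ref. [5], the line is first equilibrated and the force is then switched on. With the origin at the first pancake, the equilibrium law of the pins and the line is

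$$
\mathcal Z^{-1}w_0(u)\,d\mathbb P,\qquad \mathcal Z=\mathbb E\,Z,\qquad Z=\sum_{u:\,u_1=0}w_0(u)\le 1 . \tag{5}
$$

By the ergodic theorem, this is the quenched Gibbs state of an infinitely long sample as seen from the line. Let $\tau$ be the time taken by the center of mass $\bar x=N^{-1}\sum_z(u_z)_1$ to advance a distance $X$. The drift velocity $v=X/\tau$ measures the voltage.

Our result is the following. *Fix $\beta\epsilon$, $b$, $q$, $U$ and any $\zeta\ge2$. Let $N\to\infty$ with*

$$
N^{-\zeta}\le f\le\kappa N^{-4/5},\qquad N^2\le W,X\le N^\zeta . \tag{6}
$$

*Then, in probability,*

$$
\frac{\ln\ell}{\ell}\,\ln v\;\longrightarrow\;-A,\qquad \ell=\min\Big(N,\frac\kappa f\Big),\qquad A=\frac{\pi j_0^2}{4}\,\sigma^2\ln\frac1q, \tag{7}
$$

*where $j_0=2.4048\ldots$ is the first zero of the Bessel function $J_0$.*

The mechanism can be described briefly. The line starts in a large cluster of pins, where its free energy per layer is almost zero. The best clusters within reach have free energy $\Delta=A/\ln\ell$ per layer. The line can move into one of them at a cost $N\Delta$. It can also send one end a distance $\Delta/f$ downstream, where such a cluster is no longer unfavorable, at a cost $\kappa\Delta/f$. We must show that no cheaper escape exists, and that no configuration met later holds the line for longer.

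Throughout, $\delta>0$ is small and fixed. The notation $Y\lesssim Y'$ means $Y\le Y'e^{o(\ell/\ln\ell)}$, uniformly in the sites and segments involved. We use three lengths, rounded to integers:

$$
r=\ell^{1/2},\qquad R=C_0\sqrt N,\qquad h=\ell^{1-\delta/2},
$$

where $C_0$ is a large constant. Condition (6) gives $N\le\ell^{5/4}$ and $fN\le\kappa\ell^{1/4}$. Hence $\lesssim$ absorbs powers of $N$, as well as exponentials of constant multiples of $h$, $N/r^2$, $(1+fN)R$ and $r(\ln N+fN)$. All local constructions have size $O(N)\ll W$, so planar coordinates may be used in them.

We begin with the statics. Choose functions $\chi_j\ge0$, supported in squares of side $n$, with $\sum_j\chi_j^2=1$, bounded overlap and slopes $O(1/n)$. Then $\sum_j\chi_j(x)\chi_j(y)\ge1-C/n^2$ for $|x-y|\le b$. Inserting this in $\langle\psi,\mathsf T_f\psi\rangle$, with $\psi\ge0$ the leading eigenvector, gives the standard localization bound [12]

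$$
\lambda_f(\Omega)\ge\min_B\lambda_f(\Omega\cap B)-C/n^2, \tag{8}
$$

where $B$ runs over the squares of side $n$ that meet $\Omega$.

Call a set *full* if all its sites carry pins. In a full disc of large radius $\varrho$, the Bessel trial function gives $\lambda\le[1+o(1)]\,j_0^2\sigma^2/2\varrho^2$. Thus, as $E\to0$, there is a disc of radius $O(E^{-1/2})$ that is full with probability $e^{-[2A+o(1)]/E}$ and then has $\lambda\le E$. Conversely,

$$
\mathbb P[\lambda(\Omega)\le E]\le|\Omega|\,e^{-[2A-o(1)]/E}. \tag{9}
$$

To prove (9), apply (8) with $n\approx kE^{-1/2}$. At the price of a factor $n^2|\Omega|$, and of increasing $E$ by a fraction $C/k^2$, it suffices to treat one square $B$ of this size. Suppose that $\lambda(B)\le E$. Put $g=e^{-V/2}\psi$, extend it by zero, and normalize it to $\sum g^2=1$. The eigenvalue inequality implies

$$
\frac12\sum_{x,y}p(y)\,[g(x+y)-g(x)]^2+e^{-E}(e^U-1)\sum_{x:\,V(x)=U}g(x)^2\le E . \tag{10}
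$$

Cover $B$ by disjoint cells of fixed side $m$. In a cell with an unpinned site, $\sum g^2$ is at most $C_m$ times the sum of $g^2$ at that site and the squared differences within the cell. By (10), the cells that are not full carry total weight at most $C_mE$.

Now rescale lengths by $\sqrt E$, preserving the $L^2$ norm. By (10), any sequence of these functions with $E\to0$ has a subsequence converging in $L^2$ to a normalized $\hat g\in H^1$ with $\frac12\sigma^2\int|\nabla\hat g|^2\le1$. The Faber–Krahn inequality states that $\int|\nabla\hat g|^2\ge\pi j_0^2/\mathrm{area}\{\hat g\ne0\}$. This area is therefore at least $\pi j_0^2\sigma^2/2$.

The weight outside the full cells tends to zero. For any $\eta>0$ and small $E$, these cells must consequently contain at least $(1-\eta)\pi j_0^2\sigma^2/2E$ sites. Summing over the choices of cells bounds the probability by $\exp[Ck^2/m^2E-2A(1-\eta)/E]$. Taking $\eta$ small, $k$ large and then $m\gg k$ proves (9).

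We next show that the clusters along the path of a long kink do not lower its cost. Let $Q=\{|x|\le\ell\}$, and from now on put $E=(1-2\delta)\Delta$. With probability tending to one,

$$
\lambda(Q)\ge(1-\delta)\Delta,\qquad G(x,y)\equiv\sum_{n\ge0}e^{En}\,\mathsf T_Q^n(x,y)\lesssim e^{-(\kappa-\delta)|x-y|} \tag{11}
$$

for all $x,y\in Q$, where $\mathsf T_Q$ is the restriction of $\mathsf T$ to $Q$. By (9), the first inequality fails with probability at most $\ell^{\,2-2/(1-\delta)+o(1)}$. When it holds, $G\le C_\delta\ln\ell$.

For the second inequality, let $m=\lfloor(\ln\ell)^{1/4}\rfloor$ and tile the plane with cells of side $\lfloor\eta m\rfloor$. Reflection symmetry and the triangle inequality give $\mathbb E\,a(0,y)\ge\kappa|y|$. By the subadditive ergodic theorem [13], $a(0,ky)/k$ converges in probability to the limit of its means for each lattice vector $y$. Apply this to the finitely many pairs of points of a grid whose mesh is a small fixed fraction of $m$, and interpolate using $a\le C|x-y|$. With probability tending to one, we obtain $a(x,y)\ge(\kappa-\eta)m$ for all $x$ in a given cell and all $y$ with $m<|y-x|\le m+b$.

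Let $H(x)$ be the sum of $e^{En}\prod\mathsf T$ over all paths from $x$ stopped on first leaving $\{y:|y-x|\le m\}$, where $n$ is the number of steps. For $n\le m^4$ the factor $e^{En}$ is bounded. Longer paths contribute at most $Cm^2e^{-cm^2}$, because a free walk stays in this square with probability at most $Ce^{-c'n/m^2}$. Hence $H\le m^C$ always. Call a cell *bad* if $H(x)>e^{-(\kappa-2\eta)m}$ at one of its sites. The preceding bound on $a$ shows that this has a probability $P_m\to0$.

Consider sequences of $j$ distinct cells that start in $Q$ and have successive distances at most $3m$. There are at most $C\ell^2C_\eta^j$ of them. Any $n$ cells include $n/C_\eta$ whose states are independent. The probability that some such sequence has more than $\eta j+\ln\ell$ bad cells is thus at most

$$
C\ell^2\sum_j(2C_\eta)^jP_m^{(\eta j+\ln\ell)/C_\eta}\longrightarrow0 .
$$

Decompose a path contributing to $G(x,y)$ as follows, starting from $x^{(0)}=x$. Follow it from $x^{(i)}$ to its last visit to the cell of $x^{(i)}$. Continue until it first moves more than $m$ away from that point, and call the site reached $x^{(i+1)}$. Stop when there is no such site.

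The cells so obtained are distinct, and the number of completed stages is $j\ge|x-y|/[(1+\eta)m+b]-1$. Each stage contributes at most $C_\delta m^2\ln\ell=e^{o(m)}$ times the maximum of $H$ on its cell. The final piece contributes at most $C_\delta\ln\ell$. Summing over the allowed $j$,

$$
G(x,y)\le C_\delta\ln\ell\,\sum_j e^{o(m)j}\,e^{-(\kappa-2\eta)m[(1-\eta)j-\ln\ell]} .
$$

For small $\eta$ this proves (11).

The last static ingredient is the initial state. A full disc of radius $N^{1/4}$ shows that $\mathcal Z\ge e^{-C\sqrt N}$. A line that leaves $K=\{|x|\le R\}$ visits at least $R/b$ distinct sites, so such lines have probability at most $\theta^{R/b}/\mathcal Z$ under (5). For large $C_0$, the line therefore starts inside $K$ with probability tending to one.

Given this event, the pins outside $K$ retain their independent law. The bounds (11) pass to subsets, so we may assume them for $Q\setminus K$. Under (5), the event $Z<\mathcal Z/N$ has probability at most $1/N$, and we discard it. Since $w_0\le e^{fNR}w$ inside $K$, the initial law for given pins, restricted to lines in $K$, is then $\lesssim w$. The dynamics preserves $w$, so this bound holds at all times. For any set of lines $\mathcal B$, and for starts in $K$, it follows that

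$$
\text{Prob}[\text{a jump is made from }\mathcal B\text{ before time }t]\lesssim t\,w(\mathcal B). \tag{12}
$$

We turn to the kinetics, and first bound $\tau$ from below. Put $D=\lfloor\ell E/\kappa\rfloor$, so that $fD\le E$, and let $Q_D=\{|x|\le D\}$. Let $\mathcal A$ be the set of lines in $Q_D$ with at least one pancake in $K$. The line must leave $\mathcal A$ before it can advance by $X$. It can do so only from the set $\mathcal B_1\subset\mathcal A$ of lines that reach $|x|>D-b$, or from the set $\mathcal B_2\subset\mathcal A$ of lines with exactly one pancake in $K$.

Apply (8) to $Q_D$ with squares of side $r$. A square that meets $K$ has $\lambda_f\ge-f(R+r)$. Any other square has $\lambda_f(Q_D\cap B)\ge(1-\delta)\Delta-fD\ge0$. By (3), $Z_k(Q_D)\lesssim1$ for all $k\le N$.

A line in $\mathcal B_1$ contains a segment outside $K$ that joins $|x|\le R+b$ to $|y|>D-b$. On this segment $\mathsf T_f\le e^E\mathsf T$. Using (11) for it, and $Z_k(Q_D)\lesssim1$ for the two remaining pieces, we find

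$$
w(\mathcal B_1)\lesssim e^{-(\kappa-\delta)D}. \tag{13}
$$

For a line in $\mathcal B_2$, let $d=\max_z|u_z|$, so that $w\le e^{fNd}w_0$. Remove the pancake in $K$ and cut the line at a farthest site. This leaves at most three segments, all in $Q\setminus K$. The one running from the edge of $K$ to the farthest site is bounded by $e^{-En}G(x,y)$, where $n$ is its number of steps and $G$ is taken on $Q\setminus K$. The others are bounded by (3) with $f=0$. Thus

$$
w(\mathcal B_2)\lesssim\max_{0\le d\le D}e^{-NE+(fN-\kappa+\delta)d}\le e^{-\min[NE,\,(\kappa-\delta)D]}. \tag{14}
$$

The last step evaluates the linear exponent at its endpoints and uses $fD\le E$. Equations (12)–(14) give $\ln\tau\ge[1-O(\delta)]\Delta\ell$ with probability tending to one.

The upper bound on $\tau$ must cover every configuration, including lines stretched between several clusters. We use the method of canonical paths [14] for the Dirichlet form

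$$
\mathcal E(\phi)=\sum_{\{u,u'\}}\min[w(u),w(u')]\,[\phi(u)-\phi(u')]^2,
$$

where the sum runs over pairs of lines related by one jump. Call two lines *$M$-close* if deleting $M$ pancakes from each leaves the same nonempty sequence of sites. We claim that they can be joined by jumps through lines that all contain this sequence.

Two observations suffice. First, lines that differ only in a block can be joined by jumps within that block. The bond constraint acts on each coordinate separately. Among the pancakes whose coordinate exceeds its target value, lower the highest by one unit. Its bonds remain allowed, because each neighbor is either no higher than it was or not above its own target. Repeat this, and then raise in the same way the pancakes that lie below their targets. Second, a repeated site can travel along the line by the jumps $xxy\to xyy$, as in reptation [15].

Now compare the two lines in each gap between or beyond their common pancakes. Where the first has at least as many pancakes as the second, convert its block into that of the second, padded with repetitions of an adjacent common site. Carry the repetitions to the remaining gaps and convert those. This proves the claim.

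At most $(CN^2)^M$ lines are $M$-close to a given line $u$. Their weights differ from $w(u)$ by factors of at most $e^{CM(1+fN)}$, since only $O(M)$ sites and bonds change and all sites lie within $2bN$ of one another. Take $M=2r+1$, for which both factors are absorbed by $\lesssim$. Apply the Cauchy–Schwarz inequality along a self-avoiding path of jumps, and note that a given jump is used by at most $(CN^2)^M$ starting lines. For any measure $\mu$ on $M$-close pairs whose first marginal is at most $\Lambda w$, this gives

$$
\int[\phi(u)-\phi(u')]^2\,d\mu\lesssim\Lambda\,\mathcal E(\phi). \tag{15}
$$

Let $\mathcal D$ be the finite set of lines with $-N/f<\bar x<X+bN$. We shall attach to each $u\in\mathcal D$ a random sequence of at most $N^C$ lines, consecutive ones being $M$-close, that starts at $u$ and ends outside $\mathcal D$. When $u$ is weighted by $w$, each member of the sequence will have a distribution $\lesssim e^{[1+O(\delta)]\Delta\ell}w$. Then (15) and the Cauchy–Schwarz inequality yield

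$$
\sum_uw(u)\phi(u)^2\lesssim e^{[1+O(\delta)]\Delta\ell}\,\mathcal E(\phi) \tag{16}
$$

for every $\phi$ that vanishes outside $\mathcal D$.

The construction uses two properties of the pins in the region $|x_1|\le N^{\zeta+2}$. The first is that every square of side $h$ contains a full disc with $\lambda\le(1+\delta)\Delta$. Such a square holds at least $ch^2/\ln\ell$ disjoint candidate discs outside $K$, each full with probability $\ell^{-2/(1+\delta)+o(1)}$. It therefore fails with probability at most $\exp(-\ell^{\delta/2})$, and a union bound covers all the squares.

For the second property, fix $m_0$ and $n_0$ so that $a'(x)=-\ln\max_{n\le n_0}\mathsf T^n(x,x+m_0e_1)$ has mean at most $(\kappa+\delta/2)m_0$. This is possible by (4) and monotone convergence. Put $L=(1+\delta)\Delta\ell/\kappa$. The variables $a'$ are bounded and have a finite range of dependence. Hoeffding's inequality, applied to independent subfamilies, gives

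$$
\sum_{0\le i<L/m_0}a'(x+im_0e_1)\le(\kappa+\delta)L \tag{17}
$$

throughout the region, except with probability $N^Ce^{-cL}$. Passing to the law (5) multiplies this by at most $e^{C\sqrt N}$, which is harmless because $L\gg\sqrt N$.

Call a square of side $r$ a *box*. For a box $B$ whose center has first coordinate $x_B$, define the free energy per layer

$$
F(B)=\lambda(B)-fx_B\ \ge\ -fx_B .
$$

Let $\psi$ be the normalized leading eigenvector of $\mathsf T_B$. By a *sample from $B$* we mean $N$ consecutive sites of the stationary Markov chain with transition probabilities $e^{\lambda(B)}\mathsf T_B(x,y)\psi(y)/\psi(x)$. Any $k$ consecutive sites of a sample form the segment $\gamma$ with probability

$$
\psi(\gamma_1)\psi(\gamma_k)\,e^{(k-1)\lambda(B)}\prod_{z<k}\mathsf T(\gamma_z,\gamma_{z+1})\lesssim e^{kF(B)}w(\gamma). \tag{18}
$$

The first part of the sequence gathers the line into one box. Assign to $u$ the box $B$ of lowest $F$ among those that it meets, breaking ties in a fixed order. There are only $N^C$ boxes, so each resulting class may be treated separately. The lines of a class lie in the set $\Omega_B$ of sites, within $bN$ of $B$, that belong to no box of lower $F$. By (8) and (3),

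$$
Z_k(\Omega_B)\lesssim e^{-kF(B)}\qquad(k\le N). \tag{19}
$$

Let $u_z$ be the first pancake in $B$, and let $\gamma$ be an independent sample from $B$. For $k=1,\dots,N-2r-1$, form the line

$$
u^{k}=(u_i,\dots,u_z),\ c,\ (\gamma_1,\dots,\gamma_k),\ c',\ (u_{z+1},\dots,u_j).
$$

Here $c$ and $c'$ are connecting segments of $r$ sites in $B$, chosen by a fixed rule, and $c'$ ends at $u_z$. The retained part $(u_i,\dots,u_j)$ has $N-k-2r$ sites and contains $u_z$. It is shortened first from the left and then from the right. Consecutive members of the sequence $u,u^1,\dots,u^{N-2r-1},\gamma$ are $M$-close.

Given $u^k$ and the indices $i,z,j$, both the retained part and $\gamma_1,\dots,\gamma_k$ are known. Sum over the two discarded ends with (19), and use (18). The mass arriving at $u^k$ is

$$
\lesssim w(u_i,\dots,u_j)\;e^{-(k+2r)F(B)}\;e^{kF(B)}\,w(\gamma_1,\dots,\gamma_k)\ \lesssim\ w(u^k).
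$$

The last step holds because the connectors have weight $\gtrsim e^{2rfx_B}\ge e^{-2rF(B)}$. Gathering the line thus costs nothing on the scale $\ell/\ln\ell$. By (19), the class has total mass $\lesssim e^{-NF(B)}$, and it is now distributed as a sample from $B$.

The second part of the sequence moves the line from box to box. Take independent samples from a box $B'$ and from a box $B''$ farther downstream, and join them by a bridge of fewer than $N$ sites. Slide a window of $N$ sites along the resulting segment, from the first sample to the second. Successive windows are 1-close.

Suppose that the bridge has a fixed length and stays in $x_1\ge x_{B'}-Cr$. Suppose also that, given the samples, each initial or final part of it has probability $\lesssim e^Sw_0$. Since $-fx_{B'}\le F(B')$, a part with $k$ sites then has probability $\lesssim e^{S+kF(B')}w$. Together with (18), this shows that every window has distribution

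$$
\lesssim\exp\{S+N\max[F(B'),F(B'')]\}\;w . \tag{20}
$$

A direct bridge of $O(h)$ sites, chosen by a fixed rule, has $w_0\ge e^{-Ch}$ and so qualifies with $S=0$.

If $fN\le\kappa$, place squares of side $h$ at spacing $2h$ in a row downstream of $B$. In each, choose a full disc with $\lambda\le(1+\delta)\Delta$ and a box containing it. Move through these boxes by direct bridges until the line is outside $\mathcal D$. They all have $F\le(1+\delta)\Delta-fx_B\le F(B)+(1+\delta)\Delta$. Multiplying (20) by the mass $e^{-NF(B)}$ of the class gives distributions $\lesssim e^{(1+\delta)\Delta N}w$, as required.

If $fN>\kappa$, begin the row an additional distance $L$ downstream. Now $fL=(1+\delta)\Delta$, so all its boxes have $F\le F(B)$, and only the first bridge has a cost. Build this bridge from consecutive pieces running from $x$ to $x+m_0e_1$, with direct connectors at both ends. Give each piece the length that attains the maximum in $a'(x)$, and draw it independently with probability $e^{a'(x)}\prod\mathsf T$. The bridge has $O(L+h)=o(N)$ sites. An incomplete piece costs only a bounded factor, and $a'\ge0$, so (17) permits $S=(\kappa+\delta)L$. The distributions are therefore $\lesssim e^{(\kappa+\delta)L}w=e^{[1+O(\delta)]\Delta\ell}w$. This completes the proof of (16).

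By (16), the lowest decay rate $\Gamma$ of the dynamics absorbed outside $\mathcal D$ is $\gtrsim e^{-[1+O(\delta)]\Delta\ell}$. A line starting at $u$ stays in $\mathcal D$ up to time $t$ with probability at most $[w(\mathcal D)/w(u)]^{1/2}e^{-\Gamma t}$. The logarithm of the prefactor is at most $N^C$. With probability tending to one, the line thus leaves $\mathcal D$ by a time $t=e^{[1+O(\delta)]\Delta\ell}$.

The lines at the upstream end of $\mathcal D$ have total weight $\lesssim e^{-N^2}$, because $w=e^{fN\bar x}w_0$. By (12), an exit there within this time has vanishing probability. The line therefore exits downstream, having advanced by at least $X$. Hence $\ln\tau\le[1+O(\delta)]\Delta\ell$. Since $\delta$ is arbitrary and $\ln X=O(\ln N)$, Eq. (7) follows.

Equation (7) collapses the current–voltage curves for all temperatures and pin parameters onto a single function. At fixed $fN$,

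$$
\ln v\simeq-\frac{AN}{\ln N}\,\Phi\!\Big(\frac{fN}{\kappa}\Big),\qquad\Phi(x)=\min(1,1/x). \tag{21}
$$

For $\kappa/N\le f\le\kappa N^{-4/5}$ the thickness drops out, and

$$
v=\exp\Big\{-[1+o(1)]\,\frac{A\kappa}{f\ln(1/f)}\Big\}. \tag{22}
$$

Both constants are fixed by the statics, and $A$ does not depend on the depth of the pins. In contrast to the scaling form of Ref. [5], there are no fitted exponents and no separate high-temperature branch. For random columns, a temperature such as $T_{dp}$ can mark only a crossover. This is compatible with the simulations of Ref. [5], which used a periodic array and large currents. The power $1/f$ in (22) is the formal limit $s\to\infty$ of the estimate in Ref. [4], as one expects for a single line at a Lifshitz band edge. That estimate does not supply the logarithm, the amplitude or the function $\Phi$.

The result concerns one line in a lattice model with bounded bonds. It is asymptotic, and the approach to it may be very slow for dilute or shallow pins, since the relevant clusters have radius of order $\sqrt{\ln\ell}$. We have not treated forces above $\kappa N^{-4/5}$. Nor have we treated drift over distances beyond all powers of $N$, where still rarer traps could change the amplitude. It would be interesting to learn how (22) gives way to variable-range hopping as a finite density of vortices fills the deepest clusters.

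---

[1] L. Civale *et al.*, Phys. Rev. Lett. **67**, 648 (1991).

[2] G. Blatter, M. V. Feigel'man, V. B. Geshkenbein, A. I. Larkin and V. M. Vinokur, Rev. Mod. Phys. **66**, 1125 (1994).

[3] D. R. Nelson and V. M. Vinokur, Phys. Rev. Lett. **68**, 2398 (1992); Phys. Rev. B **48**, 13060 (1993).

[4] U. C. Täuber and D. R. Nelson, Phys. Rev. B **52**, 16106 (1995); U. C. Täuber, arXiv:cond-mat/9607109.

[5] S. Ryu, A. Kapitulnik and S. Doniach, *Effects of Columnar Pins on Flux Line Dynamics*, arXiv preprint (May 1993).

[6] I. M. Lifshitz, Adv. Phys. **13**, 483 (1964).

[7] M. D. Donsker and S. R. S. Varadhan, Comm. Pure Appl. Math. **28**, 525 (1975); **32**, 721 (1979).

[8] A.-S. Sznitman, *Brownian Motion, Obstacles and Random Media* (Springer, 1998).

[9] Y. Y. Goldschmidt and Y. Shiferaw, arXiv:cond-mat/0109015; J. Ding and C. Xu, arXiv:1807.08168.

[10] J. Machta, Phys. Rev. A **40**, 1720 (1989).

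[11] M. P. W. Zerner, Ann. Appl. Probab. **8**, 246 (1998).

[12] H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987), Chap. 3.

[13] J. F. C. Kingman, Ann. Probab. **1**, 883 (1973).

[14] P. Diaconis and D. Stroock, Ann. Appl. Probab. **1**, 36 (1991).

[15] P. G. de Gennes, J. Chem. Phys. **55**, 572 (1971).
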